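# Confidence Intervals That Are Never Longer under Any Number of Inequality Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract**

Inequality restrictions carry information about a parameter of interest, but imposing them can invalidate a confidence interval, and the usual corrections can make it longer than the interval that ignores them. For one inequality, Cox (2026) constructs an interval that is valid and never longer than the usual one. It equals the usual interval when the inequality is sufficiently slack and the equality-imposed interval when it is sufficiently violated. He leaves the extension to several inequalities open. We construct an interval with these properties for every finite system of linear inequalities, every positive-definite covariance matrix, and every confidence level of at least 90%. It requires three convex programs and no simulation. The construction keeps the normal critical value and changes the projection geometry, moving it from the inverse covariance toward the loss geometry of the target. Coverage holds in finite samples under normality and uniformly in large samples. At every parameter value, expected length is within a factor $O(\sqrt d)$ of that of the best valid confidence set, where $d$ is the rank of the system. We also show that the two constants in the construction have the right order in $d$, and that exact coverage on the boundary cannot in general be retained with two inequalities.

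## 1 Introduction

Applied researchers often know the signs of several coefficients, the order of several treatment effects, or the shape of a function. They usually report a confidence interval that makes no use of this knowledge. One reason is that standard procedures lose their coverage when nuisance parameters are close to the boundary. Another is that corrected procedures can return a longer interval than the one obtained without the restrictions.

Cox (2026) removes both obstacles when there is one inequality. His interval has four properties.

1. It is *valid* at every parameter value that satisfies the inequality.
2. It is *never longer* than the usual interval, whatever the data.
3. It is *adaptive*. It equals the usual interval when the inequality is sufficiently slack in the sample, and the equality-imposed interval when the inequality is sufficiently violated.
4. It is *simple*. The researcher runs no simulations and chooses no tuning parameters.

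For several inequalities, he observes that one can impose a convex combination fixed in advance, reports that other direct extensions appear to be invalid, and leaves the problem open. This paper gives an interval with all four properties for an arbitrary system of linear inequalities.

The main idea comes from Freyberger and Kappenberg (2026), who study point estimation. They distinguish the sampling covariance $\Sigma$, the loss matrix $H$, and the matrix $\Omega$ used to project onto the feasible set, and they treat $\Omega$ as a decision variable. Projection with $\Omega=\Sigma^{-1}$ can increase risk once several inequalities interact, and moving $\Omega$ toward $H$ restores a no-harm guarantee. We use the same device to restore coverage. The likelihood-ratio interval is never longer than the usual one and is adaptive, but it is invalid. Raising its critical value would destroy the length guarantee. Changing its geometry does not.

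For a scalar target, $H$ has rank one. We show that the geometry
$$
\Omega=(1-\lambda)H+\lambda\Sigma^{-1},\qquad \lambda=\frac1{2d+2},
$$
gives enough spare coverage to allow a return to inverse covariance when the violation is large. Here $d$ is the rank of the system. The proof replaces the whole system by one data-dependent inequality. Conditional on the slope of that inequality, its violation is stochastically smaller than a $\chi_d$ variable. What remains is a two-dimensional Gaussian calculation, which we carry out uniformly in the slope.

Our constants are conservative. With one inequality, Cox's interval reaches the equality-imposed interval sooner than ours and has exact coverage on the boundary. We show that some loss on both counts is unavoidable. The violation needed to return to the likelihood-ratio interval must grow with $d$, and exact boundary coverage can conflict with adaptivity as soon as $d=2$.

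**Related literature:** Three lines of work are closest.

*Inference with nuisance parameters near the boundary.* Self and Liang (1987) show that such parameters change the null distribution of the likelihood ratio. Elliott, Müller, and Watson (2015) compute nearly optimal tests numerically, and Ketz (2018) uses a conditional likelihood-ratio test. Ketz and McCloskey (2025) allow several sign restrictions and accept a small increase in length when they are slack. These methods do not bound length by that of the usual interval. Hwang and Peddada (1994) recenter intervals of the usual length under particular order restrictions. To our knowledge, no earlier procedure has properties 1–3 for general systems with two or more inequalities.

*Constrained inverse problems.* Under nonnegativity restrictions, validity of the likelihood-ratio interval with the normal critical value was conjectured by Burrus (1965); see also Rust and O'Leary (1994). Batlle et al. (2023) disprove the conjecture and recalibrate the critical value. Our result shows that the original critical value is valid, for every closed convex constraint set, after a change of criterion.

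*Projection geometry and conditional arguments.* Freyberger and Kappenberg (2026) do not consider confidence intervals, and with many inequalities they check their no-harm condition numerically. Our conditional $\chi_d$ bound adapts the active-set arguments of Al Mohamad et al. (2020) and Cox and Shi (2023), who use them to test the inequalities themselves. Down-weighting a specification statistic inside a test statistic resembles the linear combination tests of I. Andrews (2016). Our benchmark for expected length follows Pratt (1961) and Cai, Low, and Xia (2013).

**Structure:** Section 2 defines the interval. Section 3 states the finite-sample results. Section 4 covers computation and estimated covariance matrices, and Section 5 concludes. All proofs are in the appendices.

## 2 Projection geometry and confidence intervals

### 2.1 General setup and notation

We observe $\hat\theta\sim N(\theta_0,\Sigma)$, where $\Sigma\succ0$ is known and
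$$
\theta_0\in\Theta=\{\theta\in\mathbb R^k:A\theta\ge b\}.
$$
The matrix $A$ has finitely many nonzero rows $a_j'$. They may be linearly dependent or redundant. The target is $\beta_0=q'\theta_0$ with $q\ne0$. Write $\hat\beta=q'\hat\theta$, $\sigma^2=q'\Sigma q$, and $\|x\|_\Omega^2=x'\Omega x$. Throughout, $0<\alpha\le0.1$ and $z=\Phi^{-1}(1-\alpha/2)$. The usual confidence interval is
$$
\mathrm{UCI}=[\hat\beta-z\sigma,\ \hat\beta+z\sigma].
$$

Next, let $J$ index linearly independent rows $A_J$ whose span does not contain $q'$. Imposing these rows as equalities gives the multipliers, estimator, and covariance matrix
$$
\hat\mu=(A_J\Sigma A_J')^{-1}(b_J-A_J\hat\theta),\qquad
\hat\theta_J=\hat\theta+\Sigma A_J'\hat\mu,\qquad
\Sigma_J=\Sigma-\Sigma A_J'(A_J\Sigma A_J')^{-1}A_J\Sigma .
$$
Let $\hat\beta_J=q'\hat\theta_J$, $\sigma_J^2=q'\Sigma_Jq>0$, and $\Lambda_J=\|\hat\theta-\hat\theta_J\|^2_{\Sigma^{-1}}$. The equality-imposed interval is
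$$
\mathrm{EICI}_J=[\hat\beta_J-z\sigma_J,\ \hat\beta_J+z\sigma_J].
$$

Every convex and coercive criterion $Q:\mathbb R^k\to\mathbb R$ generates a nonempty compact interval
$$
\mathcal C[Q]=\Big\{q'\theta:\ \theta\in\Theta,\ Q(\theta)\le\min_{\Theta}Q+z^2\Big\}.
$$
We write $\mathrm{CI}(\Omega)$ when $Q(\theta)=\|\hat\theta-\theta\|_\Omega^2$. The likelihood-ratio interval is $\mathrm{LRI}=\mathrm{CI}(\Sigma^{-1})$. Standardized squared error in the target corresponds to the loss matrix $H=qq'/\sigma^2$. We connect the two geometries by the path
$$
\Omega_\omega=(1-\omega)H+\omega\Sigma^{-1},\qquad 0<\omega\le1 .
$$

To interpret the path, define
$$
V(\beta)=\min\big\{\|\hat\theta-\theta\|^2_{\Sigma^{-1}}:\theta\in\Theta,\ q'\theta=\beta\big\}-\frac{(\hat\beta-\beta)^2}{\sigma^2},
$$
with $V(\beta)=\infty$ if $\beta$ is infeasible. This statistic measures the evidence against the inequalities when $\beta_0=\beta$ is maintained. Minimizing $\|\hat\theta-\theta\|^2_{\Omega_\omega}$ over the same set gives $(\hat\beta-\beta)^2/\sigma^2+\omega V(\beta)$. Thus $\omega$ is the weight placed on that evidence.

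### 2.2 The proposed interval

Let $d$ be a real number with $d\ge1$ and $d\ge\min\{\operatorname{rank}A,\,k-1\}$. The default is the smallest such number. Define $\lambda$ and $M>0$ by
$$
\lambda=\frac1{2d+2},\qquad P(\chi^2_{d+2}>M^2)=\frac{\alpha}{80\,d(d+1)}. \tag{1}
$$
These constants depend only on $d$ and $\alpha$. They satisfy $\lambda\le1/4$ and $M>1$. Our interval is $\mathrm{CI}^*=\mathcal C[Q^*]$, where
$$
Q^*(\theta)=\max\Big\{\|\hat\theta-\theta\|^2_{\Omega_\lambda},\ \ \|\hat\theta-\theta\|^2_{\Sigma^{-1}}-(1-\lambda)M^2\Big\}. \tag{2}
$$
At a hypothesized value $\beta$, the first term applies if $V(\beta)\le M^2$ and the second applies otherwise.

### 2.3 Motivating examples

**Example 1 (Several treatment arms).** Let $\theta_0$ collect treatment effects relative to a common control group. The effects may be known to be nonnegative or ordered by intensity. Because all estimates share the control mean, restrictions on the other arms are informative about any one effect.

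**Example 2 (Shape restrictions).** Let $\theta_0$ contain the spline coefficients of a demand function, and let the target be an elasticity that is linear in these coefficients. Monotonicity at a grid of prices gives a system of linear inequalities. The default $d$ never exceeds $k-1$, however fine the grid.

**Example 3 (Bounds on both sides).** Let $\theta=(\beta,\eta_1,\eta_2)'$ and $\Sigma=I_3$, and impose $-\epsilon\eta_2\le\beta\le\epsilon\eta_1$. For small $\epsilon>0$, the target lies between two precisely estimated bounds. No single combination of the two inequalities retains both bounds.

## 3 Coverage, length, and analytical results

We first establish coverage, then describe the length of the interval, and finally show what cannot be improved.

### 3.1 Coverage

**Theorem 3.1.** *Under the setup of Section 2:*

1. *For every $\theta_0\in\Theta$, $P(\beta_0\in\mathrm{CI}^*)\ge1-\alpha$.*
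2. *The same holds for an arbitrary closed convex set $\Theta$ if $d\ge\max\{1,k-1\}$.*

To see the mechanism, normalize $\sigma=1$ and $\beta_0=0$. The function $\sqrt{V}$ is convex and independent of $\hat\beta$. It lies above a supporting line $R+v\beta$, where $R^2=V(0)$. Replacing $\sqrt V$ by the positive part of this line can only make rejection of the true value more likely. For small $v$ and $0<R<M$, the true value is then covered when $\hat\beta$ lies in
$$
\lambda vR\pm z\sqrt{1+\lambda v^2}.
$$
Relative to $[-z,z]$, the extra width adds coverage in proportion to $\lambda v^2$, while the shift removes coverage in proportion to $\lambda^2v^2R^2$. The gain dominates if $\lambda E[R^2\mid v]<1$. Lemma A.1 shows that $E[R^2\mid v]\le d$, and Lemma A.2 replaces this approximation by an inequality that holds for every $v$.

### 3.2 Length and adaptivity

**Theorem 3.2.** *For every realization of $\hat\theta$:*

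1. *Either $\mathrm{CI}^*=\mathrm{UCI}$, or $\mathrm{CI}^*$ is strictly shorter than $\mathrm{UCI}$.*
2. *If $a_j'\hat\theta-b_j\ge z|a_j'\Sigma q|/\sigma$ for all $j$, then $\mathrm{CI}^*=\mathrm{UCI}$.*
3. *If $V(\beta)\ge M^2$ for all $\beta\in\mathrm{LRI}$, then $\mathrm{CI}^*=\mathrm{LRI}$.*
4. *Let $J$ be as in Section 2.1 and $\gamma=(A_J\Sigma A_J')^{-1}A_J\Sigma q$. Then $\mathrm{CI}^*=\mathrm{EICI}_J$ if*
$$
\hat\mu_j\ge\frac{z|\gamma_j|}{\sigma_J}\ \ (j\in J),\qquad
a_j'\hat\theta_J-b_j\ge\frac{z|a_j'\Sigma_Jq|}{\sigma_J}\ \ (j\notin J),\qquad
\sqrt{\Lambda_J}\ge\frac{\sigma}{\sigma_J}(M+z).
$$

Part 2 applies in particular when every inequality is slack by $z$ standard errors. Part 4 is the counterpart of a sufficiently violated inequality. The rows in $J$ have large multipliers, and the remaining rows are slack once those in $J$ are imposed. The researcher does not select $J$.

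The interval also shortens between these regimes. Suppose that, for all $\beta\in\mathrm{CI}^*$, the minimizer defining $V(\beta)$ has active set $J$ and $V(\beta)\le M^2$. The profile of $Q^*$ is then quadratic on $\mathrm{CI}^*$, and the length is at most
$$
2z\left(\frac{1-\lambda}{\sigma^2}+\frac{\lambda}{\sigma_J^2}\right)^{-1/2}.
$$
For $d=2$, this is about 82% of the usual length when $\sigma_J/\sigma=1/2$ and 53% when $\sigma_J/\sigma=1/4$. With $d=2$ and $\alpha=0.05$ we have $M\approx4.84$. When the inequalities are correct, the gains therefore come almost entirely from the geometry $\Omega_\lambda$.

### 3.3 Comparison with the best valid confidence set

Theorem 3.2 compares $\mathrm{CI}^*$ with the usual interval. The next result compares it with every valid competitor, including one designed to be short at the true parameter value. Let $|C|$ denote the Lebesgue measure of $C$.

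**Theorem 3.3.** *Let $C$ be any confidence set with measurable graph and coverage at least $1-\alpha$ throughout $\Theta$. For every $\theta_0\in\Theta$,*
$$
E_{\theta_0}|\mathrm{CI}^*|\le4\sqrt{(2d+2)(z^2+2)}\;E_{\theta_0}|C| .
$$

The factor depends only on $d$ and $\alpha$. No such bound holds for the usual interval or for an interval based on a fixed combination of the inequalities. In Example 3 with $\theta_0=0$, the proof gives $E|\mathrm{CI}^*|=O(\epsilon)$. It also shows that any confidence set that is valid over a halfspace containing $\Theta$ has expected length at least $1/2$ there. Hence the improvement over the fixed-combination extension can be arbitrarily large with only two inequalities.

### 3.4 Limits with several inequalities

**Proposition 3.4.** *Let $\theta=(\beta,\eta_1,\ldots,\eta_d)'$, $\Sigma=I_{d+1}$, and $\Theta=\{\theta:\eta_j\ge\epsilon\beta,\ j=1,\ldots,d\}$.*

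1. *Let $\omega_d\in(0,1]$ satisfy $d\omega_d\to\infty$, and set $\epsilon=(d\omega_d)^{-1/2}$. The coverage of $\mathrm{CI}(\Omega_{\omega_d})$ at $\theta_0=0$ tends to zero.*
2. *Let $\limsup_d m_d/d<1/2$ and $\epsilon=d^{-3/4}$. Consider any confidence sets that equal $\mathrm{LRI}$ whenever $V\ge m_d$ throughout $\mathrm{LRI}$. Their coverage at $\theta_0=0$ tends to zero.*
3. *Let $d=2$, $\epsilon=1$, and $J=\{2\}$. Suppose a confidence set equals $\mathrm{EICI}_J$ whenever $\hat\mu$ and $a_1'\hat\theta_J$ both exceed some constant. Then its coverage cannot equal $1-\alpha$ at all the boundary points $(0,0,x)'$, $x>0$.*

Part 1 shows that the weight on inverse covariance must be $O(1/d)$ along the path. Part 2 applies to every procedure. It shows that the threshold in Theorem 3.2(3) must be at least of order $d$, and the threshold in (1) satisfies $M^2/d\to1$. Part 3 explains why Theorem 3.1 does not assert exact boundary coverage. We do not claim that the numerical constants in (1) are sharp.

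## 4 Using the interval in practice

### 4.1 Computation

The criterion (2) is the maximum of two convex quadratics. One convex program gives $\min_\Theta Q^*$. The endpoints of $\mathrm{CI}^*$ minimize and maximize $q'\theta$ subject to $A\theta\ge b$ and two convex quadratic constraints. Active sets do not have to be enumerated.

### 4.2 Estimated covariance and slack inequalities

Now let $\hat\theta_n$ and $\hat\Sigma_n\succ0$ be estimators, and let $\mathcal P_n$ be a class of distributions whose parameters $\theta_P$ lie in the fixed polyhedron $\Theta$. We impose the same type of uniformity condition as Cox (2026). For every sequence $P_n\in\mathcal P_n$, each subsequence has a further subsequence along which, for some $\Sigma\succ0$,
$$
\sqrt n(\hat\theta_n-\theta_{P_n})\xrightarrow{d}N(0,\Sigma),\qquad\hat\Sigma_n\xrightarrow{p}\Sigma. \tag{3}
$$
Let $\mathrm{CI}^*_n$ be the interval computed from $\hat\theta_n$ and $\hat\Sigma_n/n$.

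A researcher may also wish to lower $d$ when most inequalities are clearly slack. This optional step uses a sequence $\tau_n\to\infty$, in the spirit of Andrews and Soares (2010). Define
$$
T_j=\frac{\sqrt n(a_j'\hat\theta_n-b_j)}{(a_j'\hat\Sigma_na_j)^{1/2}},\qquad
\hat d_n=\max\Big\{1,\ \min\Big\{\operatorname{rank}A,\ \sum_j\min\{1,(2-T_j/\tau_n)_+\}\Big\}\Big\}.
$$

**Theorem 4.1.** *Under (3), with either a fixed $d$ as in Section 2.2 or $d=\hat d_n$,*
$$
\liminf_{n\to\infty}\inf_{P\in\mathcal P_n}P(q'\theta_P\in\mathrm{CI}^*_n)\ge1-\alpha .
$$

All inequalities remain imposed, and $\hat d_n$ affects only the constants in (1). The count is smoothed so that its limits are nonrandom. If $\tau_n/\sqrt n\to0$, inequalities with fixed positive slack drop out of the count with probability approaching one.

## 5 Conclusion

Any number of linear inequalities can be imposed on a confidence interval without losing coverage and without ever lengthening it. The resulting interval reduces to the usual one when the inequalities are slack and to the appropriate equality-imposed one when they are sufficiently violated. It is obtained by adjusting the projection geometry while keeping the normal critical value. The required adjustment depends on the model only through the rank of the system. Finding the sharp constants for small systems and treating vector-valued targets remain open.

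## Appendix A. Auxiliary results

We begin with a normalization. Choose an invertible matrix $B$ with first row $q'/\sigma$ and $B\Sigma B'=I_k$. Write $B(\theta-\theta_0)=(t,\eta)$ and $B(\hat\theta-\theta_0)=(X,W)$. Then $t=(\beta-\beta_0)/\sigma$, and $X\sim N(0,1)$ is independent of $W\sim N(0,I_{k-1})$. The feasible set becomes
$$
K=\{(t,\eta):a_{j0}t+\tilde a_j'\eta\ge\tilde b_j\text{ for all }j\}.
$$
It contains the origin, and the vectors $\tilde a_j$ span a space of dimension at most $d$. Define
$$
g(t)=\min\{\|W-\eta\|:(t,\eta)\in K\},\qquad
\psi(r)=\max\{\lambda r^2,\ r^2-(1-\lambda)M^2\},
$$
with $g(t)=\infty$ if $t$ is infeasible. The function $g$ is convex, depends on the data only through $W$, and satisfies $g(t)^2=V(\beta)$. The function $\psi$ is increasing and strictly convex on $[0,\infty)$. It equals its first argument for $r\le M$ and its second for $r\ge M$. In these coordinates,
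$$
\mathrm{CI}^*=\{t:D(t)\le\min D+z^2\},\qquad D(t)=(X-t)^2+\psi(g(t)). \tag{4}
$$

The first lemma reduces the system to one random inequality.

**Lemma A.1.** *Let $R=g(0)$. There is a real-valued measurable function $v$ of $W$ such that:*

1. *$g(t)\ge(R+vt)_+$ for all $t$.*
2. *$E[f(R)\mid v]\le E[f(\chi_d)]$ for every nondecreasing $f:[0,\infty)\to\mathbb R$.*

*Proof.* Let $p$ be the Euclidean projection of $W$ onto $K_0=\{\eta:(0,\eta)\in K\}$, so that $R=\|W-p\|$. If $R=0$, set $v=0$.

Otherwise, let $u=(W-p)/R$, which lies in the normal cone of $K_0$ at $p$. By Carathéodory's theorem for cones, there is a set $L$ of constraints active at $p$, with linearly independent $\tilde a_j$, such that
$$
u=-\sum_{j\in L}\mu_j\tilde a_j,\qquad\mu_j>0 .
$$
Take the first such $L$ in a fixed ordering and set $v=-\sum_{j\in L}\mu_ja_{j0}$. Both $L$ and $v$ are measurable functions of $(p,u)$ alone.

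For $(t,\eta)\in K$, add the inequalities in $L$ with weights $\mu_j$. Since they are active at $p$, this gives $u'(p-\eta)\ge vt$. Hence $\|W-\eta\|\ge u'(W-\eta)\ge R+vt$, which proves part 1.

For part 2, fix $L$ and let $F=\{\eta:\tilde a_j'\eta=\tilde b_j,\ j\in L\}$. Each point outside $F$ has a unique representation $p+ru$, where $p\in F$, $r>0$, and $u$ is a unit vector in the span of $\{\tilde a_j:j\in L\}$. In these coordinates Lebesgue measure is $r^{|L|-1}\,dr\,du\,dp$.

All points on a normal ray of $K_0$ have the same projection. Therefore the event that $R>0$ and $L$ is selected restricts $(p,u)$ but not $r$. Conditional on this event and on $(p,u)$, the density of $R$ is proportional to
$$
r^{|L|-1}\exp(-r^2/2-r\,u'p),\qquad r>0 .
$$
We have $u'p\ge0$ because $0\in K_0$, and $|L|\le d$. The ratio of this density to the $\chi_d$ density is therefore nonincreasing, so $R$ is conditionally stochastically smaller than $\chi_d$. The same is trivially true on $\{R=0\}$. Since $v$ is determined by the conditioning variables, part 2 follows by iterated expectations. ∎

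The second lemma handles one inequality with an arbitrary slope. Let $\phi$ be the standard normal density, $\bar\Phi=1-\Phi$, and $\kappa=1.36$.

**Lemma A.2.** *Let $X\sim N(0,1)$ and $w,s\ge0$. Put $c=\sqrt{1+s^2}$, $G(s)=\bar\Phi(z)-\bar\Phi(zc)$, and*
$$
N(w,s)=P\Big(X^2+w^2-\min_t\{(X-t)^2+(w+st)_+^2\}\ge z^2\Big).
$$
*Then:*

1. *$N(w,s)\le\alpha+s^2w^2/4$.*
2. *$G(s)\ge(\alpha/3)\min\{1,s^2\}$.*
3. *$N(w,s)\le\alpha+G(s)\,(e^{\kappa w^2}-2)$.*

*Proof.* Let $z_0=\Phi^{-1}(0.95)=1.6448\ldots$, so that $z\ge z_0$ and $z^2>2.7$. We use two facts about normal tails. First, polar coordinates give
$$
\bar\Phi(\sqrt x)=\frac1\pi\int_0^{\pi/2}\exp\Big(-\frac{x}{2\sin^2\varphi}\Big)d\varphi,\qquad x\ge0 .
$$
Thus $x\mapsto\bar\Phi(\sqrt x)$ is log-convex, and $\bar\Phi(\sqrt{x+y})\le e^{-y/2}\bar\Phi(\sqrt x)$ for $y\ge0$. Second,
$$
\bar\Phi(x)\ge e^{-\kappa x^2}\qquad\text{for }x\ge z_0. \tag{5}
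$$
Indeed, $0.05e^{\kappa z_0^2}>1$, and $\bar\Phi(x)e^{\kappa x^2}$ is increasing for $x\ge1$ because $\phi(x)/\bar\Phi(x)\le x+1/x<2\kappa x$.

We next bound the rejection region. The event defining $N$ requires some $t\ne0$ with
$$
2Xt\ge z^2+t^2-w^2+(w+st)_+^2. \tag{6}
$$
If $t>0$, this gives $X\ge sw+(z^2+c^2t^2)/(2t)\ge sw+zc$. For $t<0$, let $\zeta=zs/c$, which increases from $0$ to $z$ as $s$ increases.

If $w\le\zeta$, dropping the last term in (6) gives $-X\ge\sqrt{z^2-w^2}$. If $w\ge\zeta$, use $x_+^2\ge2(w-\zeta)x-(w-\zeta)^2$. The right side of (6) is then at least $z^2/c^2+t^2+2(w-\zeta)st$, so that $-X\ge z/c-(w-\zeta)s=zc-sw$. Hence
$$
N(w,s)\le\bar N(w,s):=\bar\Phi(zc+sw)+\bar\Phi(\ell),\qquad
\ell=\begin{cases}\sqrt{z^2-w^2},&w\le\zeta,\\ zc-sw,&w\ge\zeta.\end{cases}
$$
The two expressions for $\ell$ agree at $w=\zeta$.

For part 1, note that $\ell\ge z-sw$. This is immediate for $w\ge\zeta$ and for $w=0$, and it follows by concavity in between. Since $|\bar\Phi''|\le\phi(1)<1/4$,
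$$
\bar N(w,s)\le\bar\Phi(z+sw)+\bar\Phi(z-sw)\le\alpha+s^2w^2/4 .
$$
For part 2,
$$
G(s)\ge\frac\alpha2\big(1-e^{-z^2s^2/2}\big)\ge\frac\alpha2(1-e^{-1.35})\min\{1,s^2\}\ge\frac\alpha3\min\{1,s^2\}.
$$

For part 3, fix $w$ and define
$$
\Gamma(s)=\bar N(w,s)-\alpha-G(s)(e^{\kappa w^2}-2).
$$
This function is continuous and vanishes if $s=0$ or $w=0$. We show that $\Gamma(s)\le0$ for $s,w>0$ in three claims. Note that $d(zc)/ds=\zeta$ and $G'(s)=\zeta\phi(zc)$.

*Claim 1: $\Gamma(s)\le0$ if $\zeta\le w$ and $w\ge1.19$.* Let
$$
\Delta(x)=\bar\Phi(zc+sx)+\bar\Phi(zc-sx)-2\bar\Phi(zc).
$$
The claim is equivalent to $\Delta(w)\le G(s)e^{\kappa w^2}$. The function $\Delta$ is even, vanishes at zero, and is nondecreasing on $[0,\infty)$. It is convex on $[0,z_0]$, because $sx\le zc$ there. For $\xi\sim N(0,1)$ we have $E[\bar\Phi(zc\pm s\xi)]=\bar\Phi(z)$, and therefore
$$
\int_0^\infty\Delta(x)\phi(x)\,dx=G(s).
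$$
If $w\ge z_0$, it follows that $G(s)\ge\Delta(w)\bar\Phi(w)$, and (5) proves the claim.

If $1.19\le w\le z_0$, convexity and monotonicity give $\Delta(x)\ge\Delta(w)\min\{x,z_0\}/w$ for $x\ge w$. Since $\phi(z_0)-z_0\bar\Phi(z_0)<0.021$, integration yields
$$
G(s)e^{\kappa w^2}\ge\Delta(w)\,h(w),\qquad h(w)=\frac{e^{\kappa w^2}\{\phi(w)-0.021\}}{w}.
$$
On this range $\phi(w)>0.103$, so $(\log h)'(w)\ge2.72w-1/w-1.26w>0$. Direct evaluation gives $h(1.19)>1.01$, which proves the claim.

*Claim 2: $\Gamma(s)\le0$ if $\zeta\le w\le1.19$.* The condition $\zeta\le w$ continues to hold when $s$ is lowered, and $\Gamma(0)=0$. It therefore suffices to show $\Gamma'(s)\le0$ in this region. Let $y=w^2c^2$ and $\nu=zcsw$. Because $c^2=(1-\zeta^2/z^2)^{-1}$,
$$
y\le\frac{w^2}{1-w^2/2.7}<3. \tag{7}
$$
Differentiation gives
$$
\frac{\Gamma'(s)}{\zeta\phi(zc)}=2e^{-s^2w^2/2}\,Y+2-e^{\kappa w^2},\qquad
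Y=y\,\frac{\sinh\nu}{\nu}-\cosh\nu=\sum_{i\ge0}\frac{(y-2i-1)\,\nu^{2i}}{(2i+1)!}.
$$
By (7), $Y\le y-1+(y-3)\nu^2/6$. If $y\ge1$, this implies $e^{-s^2w^2/2}Y\le y-1$.

If $y<1$, it implies $Y\le(y-1)(1+\nu^2/2)$. In that case $s^2w^2<1$ and $\nu^2\ge2s^2w^2$, so $1+\nu^2/2\ge1+s^2w^2\ge e^{s^2w^2/2}$. Thus $e^{-s^2w^2/2}Y\le y-1$ again. In both cases,
$$
\frac{\Gamma'(s)}{\zeta\phi(zc)}\le2y-e^{\kappa w^2}.
$$
The convex function $-\log(1-x/2.7)$ is at most $0.53x$ at both endpoints of $[0,1.19^2]$, and hence on the whole interval. Also $2x\le e^{2x/e}\le e^{0.74x}$ for $x\ge0$. With (7), these bounds give $2y\le e^{1.27w^2}\le e^{\kappa w^2}$.

*Claim 3: $\Gamma(s)\le0$ if $\zeta>w$.* Here $w<z$, and $s$ ranges over $(s_0,\infty)$, where $\zeta=w$ at $s_0$. Claims 1 and 2 give $\Gamma(s_0)\le0$. On this range,
$$
\frac{\Gamma'(s)}{\zeta\phi(zc)}=2-e^{\kappa w^2}-\Big(1+\frac w\zeta\Big)\exp\big(-zcsw-s^2w^2/2\big).
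$$
The right side is increasing in $s$. Thus $\Gamma'$ changes sign at most once, from negative to positive, and $\Gamma(s)\le\max\{\Gamma(s_0),\Gamma(\infty)\}$, where
$$
\Gamma(\infty)=\bar\Phi\big(\sqrt{z^2-w^2}\big)-\bar\Phi(z)e^{\kappa w^2}.
$$
Log-convexity, $\bar\Phi(0)\le1$, and (5) imply
$$
\bar\Phi\big(\sqrt{z^2-w^2}\big)\le\bar\Phi(z)^{1-w^2/z^2}\le\bar\Phi(z)e^{\kappa w^2}.
$$
Hence $\Gamma(\infty)\le0$. The three claims prove part 3. ∎

## Appendix B. Proofs of main results

**Proof of Theorem 3.1.** Define
$$
S=\min\{Q^*(\theta):\theta\in\Theta,\ q'\theta=\beta_0\}-\min_\Theta Q^*=D(0)-\min D .
$$
The interval covers $\beta_0$ exactly when $S\le z^2$. For part 1 we prove the slightly stronger statement
$$
P(S\ge z^2)\le\alpha. \tag{8}
$$
Take $R$ and $v$ from Lemma A.1, put $s=\sqrt\lambda\,|v|$, and condition on $W$. The sign of $v$ is immaterial in what follows because $X$ is symmetric.

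If $R\le M$, then $D(0)=X^2+\lambda R^2$ and $D(t)\ge(X-t)^2+\lambda(R+vt)_+^2$. Lemma A.2(3) gives
$$
P(S\ge z^2\mid W)-\alpha\le N(\sqrt\lambda R,s)-\alpha\le G(s)(e^{\kappa\lambda R^2}-2).
$$

If $R>M$, then $D(t)\ge(X-t)^2+(R+vt)_+^2-(1-\lambda)M^2$, with equality at $t=0$. Hence $P(S\ge z^2\mid W)\le N(R,|v|)$. Using $R^2/(4\lambda)\ge1$ and Lemma A.2(1)–(2),
$$
P(S\ge z^2\mid W)-\alpha
\le\min\Big\{1,\frac{s^2R^2}{4\lambda}\Big\}
\le\min\{1,s^2\}\frac{R^2}{4\lambda}
\le G(s)\frac{3R^2}{4\alpha\lambda}
\le G(s)\Big(\frac{R^2}{\alpha\lambda}-1\Big).
$$

In both cases, $P(S\ge z^2\mid W)-\alpha\le G(s)f(R)$ for the nondecreasing function
$$
f(r)=e^{\kappa\lambda r^2}-2+\frac{r^2}{\alpha\lambda}\mathbf 1\{r>M\}.
$$
Since $G(s)$ is a nonnegative function of $v$, Lemma A.1(2) reduces (8) to $E[f(\chi_d)]\le0$. The identity $E[\chi_d^2\mathbf 1\{\chi_d>M\}]=d\,P(\chi^2_{d+2}>M^2)$ and (1) give
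$$
E[f(\chi_d)]=\Big(1-\frac{\kappa}{d+1}\Big)^{-d/2}-2+\frac1{40}.
$$
Now $-\log(1-x)\le x/\sqrt{1-x}$ for $0\le x<1$, and $(d+1)(d+1-\kappa)\ge d^2$ for $d\ge1$. The first term is therefore at most $e^{\kappa/2}=e^{0.68}<1.975$. This proves (8).

For part 2, choose a sequence in $\Theta$ that starts with $\theta_0$ and contains dense subsets of both $\Theta$ and $\Theta\cap\{q'\theta=\beta_0\}$. The convex hull of its first $i$ terms is a polyhedron containing $\theta_0$. The corresponding statistic $S_i$ satisfies (8), because $d\ge k-1$. Continuity of $Q^*$ gives $S_i\to S$ for every realization. By Fatou's lemma, $P(S>z^2)\le\liminf_iP(S_i\ge z^2)\le\alpha$. ∎

**Proof of Theorem 3.2.** Let $\tilde t$ minimize $D$. Since $D(t)-t^2$ is convex, the function $D(t)-D(\tilde t)-(t-\tilde t)^2$ is convex and nonnegative. By (4), $\mathrm{CI}^*\subseteq[\tilde t-z,\tilde t+z]$.

If the length equals $2z$, this function vanishes at $\tilde t\pm z$ and hence in between. Then $\psi\circ g$ is affine on the interval. Convexity of $g$, together with monotonicity and strict convexity of $\psi$, forces $g(\tilde t-z)=g(\tilde t+z)$. Thus $\psi\circ g$ is constant on the interval and $\tilde t=X$. This proves part 1.

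Under the condition in part 2, $\hat\theta+x\Sigma q/\sigma\in\Theta$ for $|x|\le z$. Hence $D(t)=(X-t)^2$ on the usual interval, while $D(t)\ge(X-t)^2$ everywhere. This proves part 2.

For part 3, let $D_1(t)=(X-t)^2+g(t)^2$ be the profile that generates $\mathrm{LRI}$. We have $D\ge D_1-(1-\lambda)M^2$ everywhere, with equality on $\mathrm{LRI}$. The two profiles therefore have the same minimizer and generate the same interval.

For part 4, let $\theta(x)=\hat\theta_J+x\Sigma_Jq/\sigma_J$ for $|x|\le z$. Then $A_J\theta(x)=b_J$ and $q'\theta(x)=\hat\beta_J+x\sigma_J$. The second condition makes $\theta(x)$ feasible. Moreover,
$$
\Sigma^{-1}(\theta(x)-\hat\theta)=A_J'\Big(\hat\mu-\frac{x\gamma}{\sigma_J}\Big)+\frac{x}{\sigma_J}q,
$$
and the multipliers on $A_J$ are nonnegative by the first condition. Thus $\theta(x)$ minimizes $\|\hat\theta-\theta\|^2_{\Sigma^{-1}}$ among feasible points with the same value of $q'\theta$. Since $A_J\Sigma_J=0$, the minimum is $\Lambda_J+x^2$. Convexity of the profile now gives $\mathrm{LRI}=\mathrm{EICI}_J$.

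It remains to check the condition in part 3. The matrix $\Sigma^{-1}-H$ is positive semidefinite, and $V(q'\theta(x))=\|\theta(x)-\hat\theta\|^2_{\Sigma^{-1}-H}$. Cauchy–Schwarz gives $(q'\Sigma A_J'\hat\mu)^2\le(\sigma^2-\sigma_J^2)\Lambda_J$, so
$$
\|\hat\theta_J-\hat\theta\|^2_{\Sigma^{-1}-H}\ge\Lambda_J\sigma_J^2/\sigma^2 .
$$
Also $\|\theta(x)-\hat\theta_J\|_{\Sigma^{-1}-H}\le|x|\le z$. The triangle inequality and the third condition yield $V(q'\theta(x))\ge M^2$. ∎

**Proof of Theorem 3.3.** In the normalized coordinates, define the interval
$$
I=\{t:(t,\eta)\in K\text{ and }t^2+\|\eta\|^2\le1\text{ for some }\eta\}.
$$
Each $t\in I$ is the target value of a feasible parameter within distance one of the truth. The two distributions are within total variation $2\Phi(1/2)-1<0.4$. Hence $P_{\theta_0}(t\in C)\ge0.9-0.4$, and Fubini's theorem gives $E_{\theta_0}|C|\ge|I|/2$.

For the upper bound, let $\Pi$ be the orthogonal projection onto the span of the $\tilde a_j$, and let $U=X^2+\psi(\|\Pi W\|)$. Feasibility of $(t,\eta)$ depends on $\eta$ only through $\Pi\eta$. In particular $(0,W-\Pi W)\in K$, so $\min D\le U$.

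Let $t\in\mathrm{CI}^*$ and let $\eta$ attain $g(t)$. Then $(t,\Pi\eta)\in K$ and
$$
\lambda\|(X,\Pi W)-(t,\Pi\eta)\|^2\le D(t)\le U+z^2,\qquad\lambda\|(X,\Pi W)\|^2\le U .
$$
Therefore $\|(t,\Pi\eta)\|\le\rho:=2\sqrt{(U+z^2)/\lambda}$. Because $\rho\ge1$ and $K$ is convex and contains the origin, $t/\rho\in I$. Hence $|\mathrm{CI}^*|\le\rho|I|$.

Finally, $\psi(r)\le\lambda r^2+r^2\mathbf 1\{r>M\}$, and $\|\Pi W\|$ is stochastically smaller than $\chi_d$. Thus
$$
E[U]\le1+\lambda d+d\,P(\chi^2_{d+2}>M^2)\le2 .
$$
Jensen's inequality gives $E|\mathrm{CI}^*|\le2\sqrt{(z^2+2)/\lambda}\;|I|$, which proves the theorem.

In Example 3 with $\theta_0=0$, we have $|I|\le2\epsilon$. A halfspace containing the origin contains $(1,0,0)'$ or $(-1,0,0)'$, so its own interval $I$ has length at least one. This proves the two statements following the theorem. ∎

**Proof of Proposition 3.4.** In this model $g(t)^2=\sum_{j=1}^d(\epsilon t-W_j)_+^2$. Let $D_\omega(t)=(X-t)^2+\omega g(t)^2$. If $\omega\epsilon^2d\le1$, then $D_\omega'$ is Lipschitz with constant 4. Hence
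$$
D_\omega(0)-\min D_\omega\ge\frac{D_\omega'(0)^2}{8},\qquad
\frac{D_\omega'(0)}2=-X+\omega\epsilon d\,\{(2\pi)^{-1/2}+o_p(1)\}, \tag{9}
$$
where the second statement uses the law of large numbers. In part 1, $\omega_d\epsilon d=\sqrt{d\omega_d}\to\infty$, so the statistic diverges and coverage tends to zero.

In part 2, (9) with $\omega=1$ shows that $P(0\in\mathrm{LRI})\to0$. By strong convexity, every $t\in\mathrm{LRI}$ satisfies $|t|\le|D_1'(0)|/2+z=O_p(d^{1/4})$. The function $g$ is Lipschitz with constant $\epsilon\sqrt d=d^{-1/4}$, so $\inf_{\mathrm{LRI}}g\ge g(0)-O_p(1)$. Since $g(0)^2/d\xrightarrow{p}1/2$, the confidence set equals $\mathrm{LRI}$ with probability approaching one.

For part 3, let $\pi(x)$ be the probability that the set contains zero when $\hat\theta=(X,W_1,W_2)'$ has mean $(0,0,x)'$, for any real $x$. As a Gaussian convolution of a bounded function, $\pi$ is real analytic. Exact coverage for all $x>0$ would imply $\pi(x)=1-\alpha$ for all $x$. However,
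$$
\hat\mu=\frac{X-W_2}2,\qquad\hat\beta_J=\frac{X+W_2}2,\qquad a_1'\hat\theta_J=W_1-\hat\beta_J .
$$
As $x\to-\infty$, both $\hat\mu$ and $a_1'\hat\theta_J$ diverge to $+\infty$ in probability. The set then equals $\mathrm{EICI}_J$ with probability approaching one, and the center of that interval diverges to $-\infty$. Hence $\pi(x)\to0$, a contradiction. ∎

**Proof of Theorem 4.1.** It suffices to show that every subsequence of every sequence $P_n\in\mathcal P_n$ has a further subsequence along which the upper limit of noncoverage is at most $\alpha$. Let $e_n=\sqrt n(b-A\theta_{P_n})\le0$. Pass to a subsequence along which (3) holds and the coordinates of $e_n$ and $e_n/\tau_n$ converge in $[-\infty,0]$. Denote the limit of $e_n$ by $e$.

Each $T_j/\tau_n$ converges in probability to a constant in $[0,\infty]$, which is zero if $e_j$ is finite. Thus $\hat d_n$ converges in probability to a constant $d\ge1$ that is at least the rank of the rows with finite $e_j$. A fixed $d$ is likewise admissible for these rows. The constants in (1) are continuous in $d$.

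By Skorokhod's representation, we may assume that $(\sqrt n(\hat\theta_n-\theta_{P_n}),\hat\Sigma_n,\hat d_n)$ converges almost surely. Write the criterion as $Q_n(u)$, where $u=\sqrt n(\theta-\theta_{P_n})$. Almost surely, $Q_n$ converges locally uniformly to the criterion $Q$ of the limiting Gaussian model and is eventually coercive uniformly in $n$. Noncoverage is the event $S_n>z^2$, where
$$
S_n=\min\{Q_n(u):Au\ge e_n,\ q'u=0\}-\min\{Q_n(u):Au\ge e_n\}.
$$
Define $S$ in the same way from $Q$ and $e$.

If $Au\ge e$ and $0<\delta<1$, then $A(1-\delta)u\ge e_n$ for all large $n$. For rows with $e_j<0$ this follows from convergence, and for rows with $e_j=0$ it follows from $e_{n,j}\le0$. Letting $\delta\downarrow0$ shows that the upper limit of the first minimum is at most its counterpart in $S$.

Minimizers of the second problem are bounded, and their limit points satisfy $Au\ge e$. The lower limit of the second minimum is therefore at least its counterpart in $S$. Hence $\limsup_nS_n\le S$ almost surely. By the reverse Fatou lemma and (8),
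$$
\limsup_nP(S_n>z^2)\le P(S\ge z^2)\le\alpha .\qquad∎
$$
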